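\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\xhdr}[1]{\medskip\noindent{\bf #1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\Pay}{\mathrm{Pay}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\amin}{\underline{a}}
\newcommand{\OW}{\overline{W}}

\title{Autobidding with Budget and ROI Constraints:\\ Tight Bounds for Liquid Welfare and Regret}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
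\maketitle

\begin{abstract}
We consider $n$ autobidders that maximize value over $T$ auctions under budget and return-on-investment constraints, with values at most $\bar v$. Lucier, Pattathil, Slivkins and Zhang gave an algorithm whose self-play attains half of the optimal liquid welfare up to an additive $\tilde O(n\bar v\sqrt T)$, and whose regret is $O(T^{7/8})$ in a stationary environment. We give a new algorithm that also uses bandit feedback and never violates a constraint. In any core auction, its expected liquid welfare is at least half of the optimum minus $n\bar v$, for every $T$, even if the value distribution changes adaptively. The additive term has the optimal order, and no algorithm with vanishing regret has a better factor. In first-price and second-price auctions and their convex combinations, its regret against a pacing sequence of unknown path-length $P$ is $O(\sqrt{T\log T}+P^{1/3}T^{2/3})$. We prove a matching lower bound for all $P$, including the logarithm. The same rate holds for every intermediate auction format when $P$ is known. In truthful auctions the dependence on $P$ disappears, which gives vanishing regret in self-play.
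\end{abstract}

\section{Introduction}

Advertisers on large platforms usually delegate their bidding. They report a budget and a target return on investment (ROI), and an \emph{autobidder} adjusts their bids over a long sequence of auctions. The designer of an autobidder has two audiences. Each advertiser wants high value and strict compliance with the constraints. The platform wants an efficient allocation when all advertisers use the same tool, although the resulting dynamics need not converge.

Gaitonde et al.~\cite{GLLLS} met both demands for budget constraints, and Lucier et al.~\cite{LPSZ} met them for budget and ROI constraints together. The main theorem of \cite{LPSZ} states that, for i.i.d.\ value profiles and any core auction, self-play of their algorithm has expected liquid welfare at least
\[
\tfrac12\,\OW-O\big(n\bar v\sqrt{T\log(\bar v nT)}\big),
\]
where $\OW$ is the optimal ex-ante liquid welfare. Their regret bound is $O\big((P^R+1)^{1/4}T^{7/8}+(P^B+1)^{1/2}T^{3/4}\big)$, where $P^R$ and $P^B$ are the path-lengths of the multipliers that pace the two constraints in each round. The welfare bound says nothing when the optimal welfare per advertiser is below $\bar v\sqrt T$, and the regret bound says nothing in self-play. They ask whether better regret is compatible with such an aggregate guarantee.

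\xhdr{Our contributions.}
We give one algorithm that improves both guarantees, and we prove lower bounds for both. Like the algorithm of \cite{LPSZ}, it needs only bandit feedback and satisfies all constraints with probability $1$.

Our main result (Theorem~\ref{thm:welfare}) is that self-play in any core auction has expected liquid welfare at least
\[
\tfrac12\,\OW-n\bar v .
\]
The error does not depend on the horizon, and the value profiles need not be i.i.d. An error of order $n\bar v$ is unavoidable, and so is the factor $\frac12$ for algorithms with vanishing regret (Proposition~\ref{prop:welfareLB}).

We also determine the minimax regret against the benchmark of \cite{LPSZ}, under a weaker version of their Lipschitz assumption. For path-length $P\in[0,T]$ it is
\[
\Theta\big(\sqrt{T\log T}+P^{1/3}T^{2/3}\big)
\]
(Theorems~\ref{thm:regret} and~\ref{thm:regretLB}). Table~\ref{tab} lists the cases. The regret bounds are new for budget constraints alone as well: in non-truthful auctions they improve the $T^{3/4}$ rate of \cite{GLLLS}.

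\begin{table}[h]
\centering\small
\begin{tabular}{lll}
\toprule
 & Lucier et al.~\cite{LPSZ} & This paper\\
\midrule
Additive loss in liquid welfare & $n\bar v\sqrt{T\log(\bar vnT)}$ & $n\bar v$ \ (tight)\\
Regret, $P=0$ & $T^{7/8}$ & $\sqrt{T\log T}$ \ (tight)\\
Regret, truthful auctions & $(P+1)^{1/4}T^{7/8}$ & $\sqrt{T\log T}$ \ (tight)\\
Regret, first/second-price mixtures & $(P+1)^{1/4}T^{7/8}$ & $\sqrt{T\log T}+P^{1/3}T^{2/3}$ \ (tight)\\
Regret, all formats, $P$ known & $(P+1)^{1/4}T^{7/8}$ & $\sqrt{T\log T}+P^{1/3}T^{2/3}$ \ (tight)\\
Regret, all formats, $P$ unknown & $(P+1)^{1/4}T^{7/8}$ & $\sqrt{T\log T}+P^{1/4}T^{3/4}$\\
\bottomrule
\end{tabular}
\caption{Orders of magnitude. The middle column shows the bound of \cite{LPSZ} in the range $P\le\sqrt T$ where it is nontrivial. That bound does not use knowledge of $P$.}
\label{tab}
\end{table}

\xhdr{Our techniques.}
The algorithm divides the accumulated slack of each constraint among many \emph{accounts}. Each account finances bids up to its own threshold, and it shares in the slack gained or lost in proportion to its stake. Balances stay positive, which gives feasibility. Balances also stay below $T+1$, whereas persistent underbidding would make some account grow exponentially. This gives the regret bound, and it compares value with slack linearly. The analysis of \cite{LPSZ} passes through an auxiliary convex function and loses a square root at that point.

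For welfare, we make each round of low bidding conditional on earlier payments. We then follow \cite{GLLLS,LPSZ} in charging lost welfare to revenue. The new observation is that this charging argument leaves a constant fraction of each agent's surplus unused. That fraction absorbs the fluctuations which previously cost $\sqrt T$.

\xhdr{Discussion.}
Our results concern a new algorithm, and we make no new claim about the algorithm of \cite{LPSZ}. As in that paper, bids are linear in values and the regret benchmark satisfies the constraints in expectation in every round. We do not know whether the last row of Table~\ref{tab} is tight.

\section{Further Discussion of Related Work}

\noindent\textbf{Online bidding.}
Balseiro and Gur~\cite{BG} analyze adaptive budget pacing, and show that vanishing regret against the hindsight optimum is impossible in adversarial environments. With ROI constraints, regret of order $\sqrt T$ is known for truthful auctions in stationary environments. Feng et al.~\cite{FPW} need a strict feasibility assumption to avoid ROI violations. Balseiro et al.~\cite{Field} assume non-degeneracy and allow $O(\sqrt T)$ violation. Vaze and Sinha~\cite{VS} show that a strict ROI constraint forces linear regret in general. For constant values, they prove an $\Omega(\sqrt T)$ lower bound and, under further assumptions, an $O(\sqrt{T\log T})$ upper bound. Their algorithm overbids by $1/\sqrt T$ times the accumulated slack, and each of our accounts is a variant of that rule.

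For non-truthful auctions, Castiglioni et al.~\cite{CCK} and Aggarwal et al.~\cite{AFZ} compete with randomized and non-linear bidding policies in stationary environments. That benchmark is stronger than ours, and under bandit feedback it forces regret $\Omega(T^{2/3})$ \cite{AFZ}. The papers cited so far in this section do not give liquid welfare guarantees.

Yang et al.~\cite{YKK} show that it is PPAD-hard for all bidders in second-price auctions to have vanishing regret against the hindsight optimum. Our self-play result concerns the per-round pacing benchmark, so the two results are consistent.

\xhdr{Equilibrium analysis.}
Liquid welfare is due to Dobzinski and Paes Leme~\cite{DPL}. Aggarwal et al.~\cite{ABM} prove the factor $\frac12$ at autobidding equilibria of truthful auctions. For budget-constrained utility maximizers, Fikioris and Tardos~\cite{FT} bound the liquid welfare of no-regret play in first-price auctions, and Kroll et al.~\cite{KST} give tight bounds for coarse correlated equilibria.

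\xhdr{Learning theory.}
Stradi et al.~\cite{Stradi} obtain dynamic regret against a per-round spending plan, with no path-length term, when each request is seen before acting. Theorem~\ref{thm:regret}(a) is a counterpart with a hard ROI constraint. Braverman et al.~\cite{BLMSX} study budget pacing against comparators whose spending varies across rounds.

We use several classical ideas. Reweighting thresholds by noisy one-sided feedback goes back to probabilistic bisection~\cite{Hor}. Our accounts resemble specialists~\cite{FSSW}, their update is that of the Prod algorithm~\cite{CMS}, and they share wealth in the manner of Herbster and Warmuth~\cite{HW}. The lower bound in terms of $P$ uses the batching scheme of Besbes et al.~\cite{BGZ}.

\section{Model and Preliminaries}\label{sec:model}

We use the model of \cite{LPSZ}, rescaled so that $\bar v=1$. There are $n$ agents and $T\ge2$ rounds. In round $t$, each agent $k$ chooses a \emph{pacing factor} $a_{k,t}\in[0,1]$, possibly using a private coin. In the notation of \cite{LPSZ}, $a=1/(1+\mu)$. A value profile $\mathbf v_t\in[0,1]^n$ is then drawn from a distribution $F_t$, and agent $k$ bids $a_{k,t}v_{k,t}$. The distribution $F_t$ may be correlated across agents and may depend on the history before round $t$. The auction returns an allocation $\mathbf x_t$ in a downward-closed set $X\subseteq[0,1]^n$, and payments $p_{k,t}$. Agent $k$ observes $v_{k,t}x_{k,t}$ and $p_{k,t}$. We write $u^+=\max\{u,0\}$ and $u^-=(-u)^+$.

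\xhdr{Auctions.}
All auctions satisfy $0\le p_k\le b_kx_k$ at every bid profile $\mathbf b$. Our welfare result uses one more property, which holds in every \emph{core auction} by definition:
\begin{equation}\label{eq:core}
\sum_{k\in S}b_k(y_k-x_k)\le\sum_{k\notin S}p_k\qquad\text{for all }S\subseteq[n],\ \mathbf y\in X .
\end{equation}

For regret, fix the competing bids and let $x(b)$ and $p(b)$ be one agent's allocation and payment at bid $b$. We assume that $x$ is nondecreasing and that
\begin{equation}\label{eq:mbb}
p(b')-p(b)\ge b\,\big(x(b')-x(b)\big)\qquad\text{for all }b'\ge b .
\end{equation}
This is the \emph{monotone bang-per-buck} (MBB) condition of \cite{GLLLS}. It holds for all the formats between first and second price considered in \cite{LPSZ}; see Appendix~\ref{app}. An MBB auction is \emph{truthful} if \eqref{eq:mbb} holds for all pairs $b,b'$. It is a \emph{mixture} if $p(b)=m\,b\,x(b)+(1-m)\,p^\circ(b)$, where $m\in[0,1]$ and $(x,p^\circ)$ is truthful. Mixtures include the first-price and second-price auctions and their convex combinations.

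\xhdr{Objective.}
Agent $k$ has a budget $B_k=\rho_kT>0$ and an ROI target $\gamma_k\ge1$. Put $\sigma_k=1/\gamma_k$ and
\[
\Val_k=\sigma_k\sum_tv_{k,t}x_{k,t},\qquad \Pay_k=\sum_tp_{k,t}.
\]
The agent maximizes $\sum_tv_{k,t}x_{k,t}$ subject to $\Pay_k\le B_k$ and $\Pay_k\le\Val_k$ on every realization. We assume $\rho_k\le1$, since a larger budget affects neither the constraints nor the welfare.

\xhdr{Liquid welfare} is $W=\sum_kW_k$, where $W_k=\min\{B_k,\Val_k\}$. The two constraints say exactly that $\Pay_k\le W_k$.

\begin{definition}\label{def:benchmark}
Let $\mathbf y_t:[0,1]^n\to X$ be allocation rules, where $\mathbf y_t$ may depend on the history before round $t$. Their \emph{ex-ante liquid welfare} is
\[
\OW(\mathbf y)=\E\sum_{t}\sum_k\min\big\{\rho_k,\ \sigma_k\,\E_{\mathbf v\sim F_t}[v_k\,y_{k,t}(\mathbf v)]\big\}.
\]
\end{definition}

When $F_t$ and $\mathbf y_t$ do not depend on $t$, this is the benchmark of \cite{LPSZ}. In the i.i.d.\ case its supremum over $\mathbf y$ is at least the expected optimal liquid welfare in hindsight, by Jensen's inequality.

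\section{Warmup: A Budget Constraint and a Single Account}

Consider one agent with no ROI constraint in a truthful auction. Fix $\eta\in(0,\frac12]$. The agent keeps a balance $Q_t$ and plays
\[
a_t=\min\{1,\eta Q_t\},\qquad Q_1=\rho/\eta,\qquad Q_{t+1}=Q_t+\rho-p_t .
\]
Since $p_t\le\eta Q_t$, induction gives $Q_t\ge Q_1$. So the budget is respected and $a_t\ge\rho$.

Let $a_t^*$ be any factor whose expected payment in round $t$ is at most $\rho$. Let $D_t$ be the expected value at $a_t^*$ minus that at $a_t$. Truthfulness gives $\E_t[\rho-p_t]\ge a_tD_t$, where $\E_t$ conditions on the past. Hence the return $\xi_t=(\rho-p_t)/Q_t$ satisfies $|\xi_t|\le\eta$ and $\E_t\xi_t\ge\eta D_t$. (When $a_t=1$, use $D_t\le0$.) Since $\log(1+\xi)\ge\xi-\xi^2$ for $|\xi|\le\frac12$,
\[
\eta\,\E\sum_tD_t-\eta^2T\le\E\log\frac{Q_{T+1}}{Q_1}\le\log(1+T).
\]
With $\eta$ of order $\sqrt{\log T/T}$, the regret is $O(\sqrt{T\log T})$.

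The general problem adds three difficulties. Without truthfulness, slack bounds lost value only when $a_t\le a_t^*$; this calls for accounts with thresholds. Under an ROI constraint, the rate of exchange between slack and value is $a_t-\sigma$, which can be tiny, so returns have high variance; this calls for occasional safe bids. Finally, welfare requires control over the rounds with $a_t<\sigma$; this calls for a credit rule.

\section{Bidding under ROI and Budget Constraints}\label{sec:alg}

We describe the algorithm for one agent and drop the index $k$. The two constraints are indexed by $j\in\{B,R\}$. Their \emph{safe levels} are $a_B=\rho$ and $a_R=\sigma$: a factor at most $a_j$ never uses up slack of constraint $j$. Let $\amin=\min\{\rho,\sigma\}$.

\xhdr{Accounts.}
The algorithm has one parameter $\eta_0\in[1/T,1]$. Let $H=\{\eta_0,2\eta_0,4\eta_0,\dots\}\cap(0,1]$. A \emph{type} is a pair $(\eta,h)\in H^2$ with $\eta\le h$; here $\eta$ is a learning rate and $h$ is a grid width. There is one account for each constraint, each type, and each index $i\in\{-2,-1,\dots,\lceil1/h\rceil\}$. Let $N=O(1/\eta_0+\log^2T)$ be the number of accounts per constraint. Each budget account starts with balance $\rho/N$, and each ROI account with $1/N$.

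An account of type $(\eta,h)$ and index $i$ has the cutoff function
\[
\phi_i(z)=\min\{1,\ (i+1-z/h)^+\},
\]
which is $1$ for $z\le ih$ and $0$ for $z\ge(i+1)h$. Its \emph{stake} at $z\in[a_j,1]$ is
\[
r(z)=\frac{\eta\,\phi_i(z)}{8z}\quad\text{if }j=B,\qquad\qquad r(z)=\frac{\eta\,\phi_i(z)}{8(z-\sigma+h)}\quad\text{if }j=R.
\]

\xhdr{The proposed factor.}
Let $L_j(z)$ be the sum of balance times stake over the accounts of constraint $j$. Balances will always be positive, and $\phi_{\lceil1/h\rceil}=1$ on $[0,1]$. So $L_j$ is positive, continuous and nonincreasing on $[a_j,1]$. The function $f(z)=\sum_{j:\,z>a_j}1/L_j(z)$ is therefore nondecreasing and left-continuous, with $f(\amin)=0$. The \emph{proposal} is
\begin{equation}\label{eq:proposal}
z=\max\{z'\in[\amin,1]:f(z')\le1\}.
\end{equation}
We also choose weights $\kappa_B,\kappa_R$ such that
\begin{equation}\label{eq:kappa}
\begin{gathered}
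\kappa_j=0\ \text{ if }z<a_j,\qquad \kappa_j\in[0,1/L_j(z)]\ \text{ if }z=a_j,\qquad \kappa_j=1/L_j(z)\ \text{ if }z>a_j,\\
\kappa_B+\kappa_R\le1,\quad\text{with equality if }z<1 .
\end{gathered}
\end{equation}
Such weights exist because $f(z)\le1$ and, if $z<1$, the right limit of $f$ at $z$ is at least $1$.

\xhdr{Algorithm 1.}
Start with \emph{credit} $C=0$. In each round $t$:
\begin{enumerate}
\item If the total payment so far exceeds $B-1$, play $a_t=0$ and skip the other steps. Otherwise the round is \emph{active}.
\item Compute the proposal $z_t$ and the weights $\kappa_{j,t}$ from \eqref{eq:proposal} and \eqref{eq:kappa}.
\item Choose the factor $a_t$.
\begin{itemize}
\item If $z_t\ge\sigma$, play $\sigma$ with probability $\varepsilon_t=\dfrac{\eta_0}{2(z_t-\sigma+\eta_0)}$, and play $z_t$ otherwise.
\item If $z_t<\sigma$ and $C\ge\rho$, play $z_t$.
\item If $z_t<\sigma$ and $C<\rho$, play $\sigma$. Such a round is \emph{forced}.
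\end{itemize}
\item Observe the outcome and set $g^R_t=\sigma v_tx_t-p_t$. Set $g^B_t=\rho$ in a forced round, and $g_t^B=\rho-p_t$ otherwise.
\item Multiply the balance of each account of constraint $j$ by $1+\xi$, where $\xi=\kappa_{j,t}\,r(z_t)\,g^j_t$ is its \emph{return}. The return is $0$ if $z_t<a_j$.
\item Add $c_t-\rho\,\one\{a_t<\sigma\}$ to $C$, where $q_t=\sigma p_t/a_t$ and $c_t=(1+\sigma-a_t)\,q_t$.
\item For each type $(\eta,h)$ such that $\lceil1/(\eta h)\rceil$ divides $t$, make the following transfers simultaneously. Account $i$ sends the fraction $e^{-|i-i'|}/3$ of its balance to each other account $i'$ with the same type and constraint.
\end{enumerate}

In inactive rounds we set $q_t$, $c_t$ and all returns to $0$. The next lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:inv}
Algorithm~1 has the following properties on every realization.
\begin{enumerate}
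\item[(a)] Budget returns satisfy $|\xi|\le\eta/8$ and ROI returns satisfy $|\xi|\le1/8$. The total balance of each constraint never exceeds $T+1$ times its initial value. Also, $\sum_{\tau\le t}g^j_\tau\ge0$ for every active round $t$ and both $j$.
\item[(b)] $\Pay\le B$ and $\Pay\le\Val$.
\item[(c)] Either $\Pay>B-1$, or $\sum_tc_t\ge\rho\cdot|\{t:a_t<\sigma\}|$.
\end{enumerate}
\end{lemma}

\subsection{Liquid Welfare Analysis}

\begin{theorem}\label{thm:welfare}
Fix any core auction and any value distributions $F_t$ as in Section~\ref{sec:model}. Suppose every agent runs Algorithm~1, with any choice of $\eta_0$. Then, for all allocation rules $\mathbf y$,
\[
\E[W]\ \ge\ \tfrac12\,\OW(\mathbf y)-n .
\]
For values in $[0,\bar v]$, the additive term is $n\bar v$.
\end{theorem}

The proof uses only parts (b) and (c) of Lemma~\ref{lem:inv}. So the agents may run different algorithms, as long as each has these two properties.

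\xhdr{Proof intuition.}
In a round with $a_t\ge\sigma$, the agent's share of the benchmark is covered by her surplus and by revenue. In a round with $a_t<\sigma$ her share is at most $\rho$, and credit covers it. We will see that $2\Val-\Pay$ pays for the credit plus $1+\sigma$ times the realized surplus. The realized surplus may fall short of its conditional mean by about $\sqrt T$. After multiplication by $1+\sigma$, however, the expected shortfall is less than $1$.

\begin{proposition}\label{prop:welfareLB}
\begin{enumerate}
\item[(a)] For all $T\ge n$, there are an i.i.d.\ single-item instance and a rule $\mathbf y$ such that every way of allocating the items has $\E[W]\le\frac12\OW(\mathbf y)-\frac n{16}$.
\item[(b)] For every $\epsilon>0$, there are an i.i.d.\ two-agent instance and a rule $\mathbf y$ with the following property in first-price and second-price auctions. If agent~1 has regret $o(T)$ against the constant factor $\rho_1$, then $\E[W]\le(\frac12+\epsilon+o(1))\,\OW(\mathbf y)$.
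\end{enumerate}
\end{proposition}

\subsection{Individual Regret Guarantees}

Fix one agent in an MBB auction. At the start of round $t$, an adversary who knows the history picks a joint distribution of the agent's value and the competing bids. The draw is independent of the agent's coin in that round. Let $\E_t$ condition on the history and on this distribution. Write $x_t(a)$ and $p_t(a)$ for the outcome of factor $a$, and define
\[
V_t(a)=\E_t[v_tx_t(a)],\qquad Z_t(a)=\E_t[p_t(a)],\qquad G_t(a)=\sigma V_t(a)-Z_t(a).
\]

\begin{assumption}\label{ass}
Each $V_t$ is $\lambda$-Lipschitz on $[\amin,1]$.
\end{assumption}

\begin{definition}
A \emph{pacing sequence} consists of factors $a^*_t\in[\amin,1]$, each determined at the start of its round, with $Z_t(a_t^*)\le\rho$ and $G_t(a_t^*)\ge0$. Its path-length and the regret against it are
\[
P=\E\sum_{t<T}|a^*_{t+1}-a^*_t|,\qquad \Reg=\E\sum_{t\le T}\big(V_t(a^*_t)-v_tx_t\big).
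\]
\end{definition}

\begin{remark}
The pacing multipliers $\mu_t^*$ of \cite{LPSZ} give a pacing sequence $a_t^*=1/(1+\mu^*_t)$ with $P\le\E[P^B+P^R]$. That paper assumes that $V_t$ and three other functions are $\lambda_0$-Lipschitz in $\mu$. This implies Assumption~\ref{ass} with $\lambda=\lambda_0/\amin^2$.
\end{remark}

\begin{theorem}\label{thm:regret}
Posit Assumption~\ref{ass} and run Algorithm~1 with $\eta_0=\sqrt{\log T/T}$. The following bounds hold for every pacing sequence, with constants that depend only on $\lambda$ and $\rho$.
\begin{enumerate}
\item[(a)] In a truthful auction, $\Reg=O(\sqrt{T\log T})$.
\item[(b)] In a mixture auction, or in any MBB auction when $\gamma=1$, $\Reg=O(\sqrt{T\log T}+P^{1/3}T^{2/3})$.
\item[(c)] In any MBB auction, $\Reg=O(\sqrt{T\log T}+P^{1/4}T^{3/4})$.
\end{enumerate}
If a bound $P\le\bar P\le T$ is known, then $\eta_0=\max\{\sqrt{\log T/T},(\bar P/T)^{1/3}\}$ gives $\Reg=O(\sqrt{T\log T}+\bar P^{1/3}T^{2/3})$ in any MBB auction.
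\end{theorem}

In a stationary environment the best feasible fixed factor has $P=0$. So the regret against it is $O(\sqrt{T\log T})$ in every MBB auction. Part (a) also applies to self-play, for which \cite{LPSZ} has only experiments.

\begin{corollary}
Suppose all agents run Algorithm~1 with $\eta_0=\sqrt{\log T/T}$ in a second-price auction. Suppose that under $F_t$ each agent's value, given the other values, has a density bounded by a constant $K_0$. Then Theorem~\ref{thm:welfare} holds, and every agent has regret $O(\sqrt{T\log T})$ against every pacing sequence.
\end{corollary}

\begin{proof}
Given the highest competing bid $d$, the function $a\mapsto\E[v\,\one\{v>d/a\}]$ has slope at most $K_0/a$. So Assumption~\ref{ass} holds with $\lambda=K_0/\amin$.
\end{proof}

\begin{theorem}\label{thm:regretLB}
Let $\gamma=2$ and $\rho=\frac18$. There is an absolute constant $c>0$ such that the following holds for every algorithm that uses bandit feedback and satisfies the constraints with probability $1$.
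\begin{enumerate}
\item[(a)] For $1\le\lambda\le T/128$, some second-price instance satisfying Assumption~\ref{ass} has $P=0$ and $\Reg\ge c\sqrt{\lambda T\log(T/\lambda)}$.
\item[(b)] For $0\le\bar P\le T$, some first-price instance with $\lambda=2$ has $P\le\bar P$ and $\Reg\ge c\,(\sqrt T+\bar P^{1/3}T^{2/3})$. The instance is stationary if $\bar P=0$.
\end{enumerate}
\end{theorem}

Thus the rates in Theorem~\ref{thm:regret}(a,b) and the rate for known $\bar P$ are optimal for the respective classes of auctions. Taking $\lambda=T/128$ shows that Assumption~\ref{ass} cannot be dropped, in agreement with \cite{VS}.

\xhdr{Proof intuition.}
We follow the two accounts whose threshold lies just below $a_t^*$. They take part only in rounds where the agent underbids, and there the warmup argument applies. Safe bids give the ROI account an extra income that cancels the variance of its return. In a mixture auction this income is not needed: the variance comes mostly from the first-price part of the payment, and underbidding saves a comparable amount of that payment. Step~7 of the algorithm lets us change accounts as $a_t^*$ moves, at a cost linear in the distance.

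\section{Proof of Theorem~\ref{thm:welfare} (Liquid welfare)}

In this section, $\E_t$ conditions on the history and on all factors chosen for round $t$. Under this conditioning, $\mathbf v_t$ has law $F_t$. Write $y_{k,t}$ for $y_{k,t}(\mathbf v_t)$. Since $X$ is downward-closed, we may scale down each $y_{k,t}$, without changing $\OW(\mathbf y)$, so that
\[
w_{k,t}:=\sigma_k\,\E_t[v_{k,t}y_{k,t}]\le\rho_k .
\]
Let $M_k=\sum_tw_{k,t}$. Then $M_k\le B_k$ and $\OW(\mathbf y)=\E\sum_kM_k$.

\xhdr{Step 1: Charging to revenue.}
Define $\pi_{k,t}=\big(a_{k,t}v_{k,t}(y_{k,t}-x_{k,t})+p_{k,t}\big)^+$. Applying \eqref{eq:core} to the set of agents with $\pi_{k,t}>0$ gives
\begin{equation}\label{eq:charge}
\sum_k\pi_{k,t}\le\sum_kp_{k,t}.
\end{equation}
Now fix an agent and drop the index $k$. Her \emph{surplus} in round $t$ is $s_t=\sigma v_tx_t-q_t\in[0,\sigma]$. If $a_t\ge\sigma$, then
\[
\sigma v_ty_t-s_t=\frac{\sigma}{a_t}\big(a_tv_t(y_t-x_t)+p_t\big)\le\pi_t ,
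\]
so $w_t\le\E_ts_t+\E_t\pi_t$. In the other rounds we use $w_t\le\rho$. With $\bar S=\sum_t\E_ts_t$ and $\bar\Pi=\sum_t\E_t\pi_t$, we obtain
\begin{equation}\label{eq:M}
M\le\rho\cdot|\{t:a_t<\sigma\}|+\bar S+\bar\Pi .
\end{equation}

\xhdr{Step 2: A bound for each realization.}
Let $S=\sum_ts_t$ and $\Delta=\bar S-(1+\sigma)S$. We claim that the agent's liquid value satisfies
\begin{equation}\label{eq:agent}
2\min\{B,\Val\}-\Pay+\bar\Pi\ \ge\ M-1-\Delta^+ .
\end{equation}
If $\min\{B,\Val\}\ge B-1$, this follows from $\Pay\le\min\{B,\Val\}$ and $M\le B$.

Otherwise $\Pay\le\Val<B-1$, so the second alternative of Lemma~\ref{lem:inv}(c) holds. Since $a_tq_t=\sigma p_t$, we have
\[
(1+\sigma)s_t+c_t=(1+\sigma)\,\sigma v_tx_t-\sigma p_t .
\]
Sum over $t$, and use $\Pay\le\Val$ and $\sigma\le1$:
\[
(1+\sigma)S+\rho\cdot|\{t:a_t<\sigma\}|\ \le\ \Val+\sigma(\Val-\Pay)\ \le\ 2\Val-\Pay .
\]
By \eqref{eq:M}, $2\Val-\Pay+\bar\Pi\ge M-\Delta$. This proves \eqref{eq:agent}.

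\xhdr{Step 3: Bounding the expected liquid welfare.}
For $s\in[0,\sigma]$ we have $e^{-s}\le\frac1{1+s}\le1-\frac s{1+\sigma}$. Hence $\E_te^{-s_t}\le\exp(-\E_ts_t/(1+\sigma))$. Iterating over $t$ gives $\E\,e^{\Delta/(1+\sigma)}\le1$. Since $u^+\le e^{u-1}$ for all real $u$,
\[
\E\,\Delta^+\le(1+\sigma)/e<1 .
\]
Take expectations in \eqref{eq:agent} and sum over the agents. By \eqref{eq:charge}, $\E\sum_k\bar\Pi_k\le\E\sum_k\Pay_k$. Therefore $2\,\E[W]\ge\OW(\mathbf y)-2n$. \qed

\section{Proof of Theorem~\ref{thm:regret} (Regret)}

Call a type $(\eta,h)$ \emph{suitable} if at least one of the following holds: $\eta=\eta_0$; $\eta\le h^2$; $\sigma=1$; the auction is a mixture. We prove the following explicit bound, and derive the theorem from it at the end of the section.

\begin{proposition}\label{prop:master}
Under Assumption~\ref{ass}, for every suitable type $(\eta,h)$,
\[
\Reg=O\left(\Big(\lambda+\frac1\rho\Big)hT+\frac{\log T}{\rho\,\eta}+\frac{(1+\lambda)P}{\eta h}\right),
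\]
with an absolute constant. If the auction is truthful and $\eta=\eta_0$, the last term can be omitted.
\end{proposition}

Fix a suitable type. Let $\xi^j_{i,t}$ be the return in round $t$ of its account with constraint $j$ and index $i$. Divide the rounds into consecutive \emph{blocks} of length $\lceil1/(\eta h)\rceil\le2/(\eta h)$, the last possibly shorter. There are $K\le\eta hT+1$ blocks. Let $b(t)$ be the block containing round $t$, and let $\Lambda=\log(N(T+1))=O(\log T)$.

Because $\sum_{u\in\mathbb Z}e^{-|u|}<3$, each account keeps at least a third of its balance in step~7 of the algorithm. So after that step, account $i'$ holds at least $e^{-|i-i'|}/3$ times the previous balance of account $i$, for all $i$ and $i'$. By Lemma~\ref{lem:inv}(a), no balance exceeds $e^\Lambda$ times the initial balance. Therefore, on every realization, for all indices $I_1,\dots,I_K$ and all $t$,
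\begin{equation}\label{eq:log}
\sum_{\tau\le t}\log\big(1+\xi^j_{I_{b(\tau)},\tau}\big)\le\Lambda+\sum_{b<K}\big(\log3+|I_{b+1}-I_b|\big).
\end{equation}

\xhdr{Step 1: Few rounds are inactive.}

\begin{lemma}\label{lem:stop}
Let $\Gamma=8\Lambda/\eta+11hT$. At most $(\Gamma+3)/\rho$ rounds are inactive.
\end{lemma}

\begin{proof}
Consider the budget account with index $i=\lceil\sigma/h\rceil$. Its cutoff is $1$ on $[0,\sigma]$ and $0$ from $\sigma+2h$ onward. Let $u_t=8\sigma\,\xi^B_{i,t}/\eta$, which equals $\sigma\kappa_{B,t}\,\phi_i(z_t)\,g^B_t/z_t$ in active rounds. Apply \eqref{eq:log} with this constant index, and use $\log(1+\xi)\ge\xi-\eta^2/64$. For every $t$,
\[
\sum_{\tau\le t}u_\tau\le\frac8\eta\Big(\Lambda+\eta hT\log3+\frac{\eta^2T}{64}\Big)\le\frac{8\Lambda}{\eta}+9hT .
\]
In forced rounds $u_t\ge0$. We claim that in the other active rounds
\[
u_t\ge\rho\,\one\{a_t<\sigma\}-c_t-2h .
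\]
There are three cases.
\begin{itemize}
\item If $z_t<\sigma$, then $a_t=z_t$ and $\kappa_{B,t}=\phi_i(z_t)=1$. So $u_t\ge\rho-q_t\ge\rho-c_t$.
\item If $\sigma\le z_t<\sigma+2h$, then $\sigma\le a_t\le z_t$. So $u_t\ge-q_t$ and $c_t\ge(1-2h)q_t\ge q_t-2h$.
\item If $z_t\ge\sigma+2h$, then $u_t=0$ and $a_t\ge\sigma$.
\end{itemize}
Hence, over any prefix, the unforced rounds lower the credit by at most $\Gamma$ in total.

A forced round raises the credit by $c_t=p_t$. Just before the last forced round, the credit is below $\rho\le1$. So the total payment in forced rounds is at most $\Gamma+2$. Let $\tau$ be the number of active rounds. By Lemma~\ref{lem:inv}(a), the total payment in unforced rounds is at most $\rho\tau$. If $\tau<T$, then $\rho T-1<\rho\tau+\Gamma+2$, which proves the lemma.
\end{proof}

Let $D_t=V_t(a^*_t)-V_t(z_t)$ in active rounds, and $D_t=0$ otherwise. A forced round has $a_t>z_t$, which can only raise the value. When $z_t\ge\sigma$, the random safe bid costs at most $\varepsilon_t\lambda(z_t-\sigma)\le\lambda\eta_0$ in expectation. Each inactive round costs at most $1$. Thus
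\begin{equation}\label{eq:reduce}
\Reg\le\E\sum_tD_t+\lambda\eta_0T+\frac{\Gamma+3}\rho .
\end{equation}

\xhdr{Step 2: Lost value makes the accounts grow.}
Define $e^j_{i,t}=\E_t\big[\xi^j_{i,t}-2(\xi^j_{i,t})^2\big]$.

\begin{lemma}\label{lem:round}
Let $t$ be an active round. Suppose either that $(i+2)h\le a_t^*$, or that the auction is truthful and $\eta=\eta_0$. Then, for both $j$,
\[
e^j_{i,t}\ \ge\ \frac\eta8\,\kappa_{j,t}\,\phi_i(z_t)\,\big(D_t-(3\lambda+1)h\big).
\]
\end{lemma}

\begin{proof}
Drop the index $t$, and write $\kappa=\kappa_j$ and $\phi=\phi_i(z)$. We may assume $\kappa\phi>0$, so $z\ge a_j$. Under the first hypothesis, $\phi>0$ also implies $z+h\le a^*$.

By \eqref{eq:mbb}, $Z(a^*)-Z(a)\ge a\,(V(a^*)-V(a))$ whenever $a\le a^*$, and for all $a$ if the auction is truthful. Since $a^*$ is feasible, these $a$ satisfy
\begin{equation}\label{eq:exchange}
\rho-Z(a)\ge a\,\big(V(a^*)-V(a)\big),\qquad G(a)\ge(a-\sigma)\big(V(a^*)-V(a)\big).
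\end{equation}

\emph{Budget accounts.} Payments are monotone in the bid, and the played factor is at most $z$ unless the round is forced. In either case $\E_tg^B\ge\rho-Z(z)\ge zD$. Also $|g^B|\le z$. Hence $e^B_i\ge\frac\eta8\kappa\phi\,(D-\frac\eta4)$, which suffices because $\eta\le h$.

\emph{ROI accounts.} Put $\delta=z-\sigma\ge0$, $\omega=\eta/(\delta+h)\le1$, and $g(a)=\sigma vx(a)-p(a)$. By \eqref{eq:mbb}, $g$ is nonincreasing on $[\sigma,1]$. Moreover, $g(\sigma)\ge0$, $g(z)\ge-\delta$ and $|g|\le1$.

We first show that, for every $\chi\in[1-\frac\omega2,1]$,
\begin{equation}\label{eq:key}
\chi\omega\,G(z)\ge\eta\,(D-2\lambda h),
\end{equation}
and that the same holds with $G(z+h)$ in place of $G(z)$ when $z+h\le a^*$. Let $\delta'=(\delta+h)/\chi$, so that $\chi\omega=\eta/\delta'$. Since $1/\chi\le1+\omega$, the point $a'=\sigma+\delta'$ lies in $[z+h,z+2h]$.
\begin{itemize}
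\item If $a'\le a^*$, then \eqref{eq:exchange} and Assumption~\ref{ass} give $G(z)\ge G(z+h)\ge G(a')\ge\delta'(D-2\lambda h)$.
\item If $z\le a^*<a'$, then $D\le2\lambda h$, while $G\ge0$ on $[\sigma,a^*]$.
\item If $a^*<z$, then the auction is truthful and $D\le0$. By \eqref{eq:exchange}, $G(z)\ge\delta D\ge\delta'D$.
\end{itemize}
This proves both forms of \eqref{eq:key}.

Let $\psi(u)=u-\frac\omega4|u|$, which is increasing. The return is $\xi=\frac18\kappa\phi\,\omega g^R$, so $\xi-2\xi^2\ge\frac18\kappa\phi\,\omega\,\psi(g^R)$. Also $\E_t\psi(g^R)=A(\varepsilon_t)$, where
\[
A(\varepsilon)=(1-\varepsilon)\,\E_t\psi(g(z))+\varepsilon\,\E_t\psi(g(\sigma))
\]
is nondecreasing in $\varepsilon$. It remains to show that $\omega A(\varepsilon_t)\ge\eta\,(D-(3\lambda+1)h)$.

\emph{Case 1: $\eta=\eta_0$.} Here $\varepsilon_t\ge\omega/2$. Since $g(z)^+\le g(\sigma)$, we have $\E_t|g(z)|\le2G(\sigma)-G(z)$. Therefore
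\begin{align*}
A(\tfrac\omega2)&\ge(1-\tfrac\omega2)\big[(1+\tfrac\omega4)G(z)-\tfrac\omega2G(\sigma)\big]+\tfrac\omega2(1-\tfrac\omega4)G(\sigma)\\
&\ge(1-\tfrac\omega2)(1+\tfrac\omega4)\,G(z).
\end{align*}
Now apply \eqref{eq:key} with $\chi=(1-\frac\omega2)(1+\frac\omega4)$.

In the remaining cases $\eta\ne\eta_0$, so $z+h\le a^*$. We take $\chi=1-\frac\omega4$ and use
\[
A(\varepsilon_t)\ge A(0)=\chi\,G(z)-\tfrac\omega2\,\E_t\big[g(z)^-\big].
\]

\emph{Case 2: $\eta\le h^2$ or $\sigma=1$.} We have $\omega^2\,\E_t[g(z)^-]\le\omega^2\delta$. This is $0$ if $\sigma=1$. If $\eta\le h^2$, it is at most $\eta^2/(4h)\le\eta h$. So \eqref{eq:key} gives $\omega A(0)\ge\eta\,(D-2\lambda h-h)$.

\emph{Case 3: the auction is a mixture.} Let $g^\circ(a)=\sigma vx(a)-p^\circ(a)$, so that
\[
g(a)=-m(a-\sigma)\,vx(a)+(1-m)\,g^\circ(a).
\]
Since $g^\circ$ is nonincreasing on $[\sigma,1]$ and $x$ is nondecreasing, $G(z)\ge G(z+h)+mhV(z)$. By truthfulness, $g^\circ(z)\ge g^\circ(\sigma)-\delta v\,(x(z)-x(\sigma))$, and $g^\circ(\sigma)\ge0$. Hence $\E_t[g(z)^-]\le m\delta V(z)+\lambda\delta^2$.

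Now $\omega\delta\le\eta\le h$ and $\chi\ge\frac12$, so the term $\chi\,mhV(z)$ covers $\frac\omega2\,m\delta V(z)$. By the second form of \eqref{eq:key},
\[
\omega A(0)\ge\chi\omega\,G(z+h)-\tfrac12\lambda\eta^2\ge\eta\,(D-3\lambda h).\qedhere
\]
\end{proof}

If $z_t<1$, then $\kappa_{B,t}+\kappa_{R,t}=1$. If $z_t=1$, then $D_t\le0$ and $\kappa_{B,t}+\kappa_{R,t}\le1$. In both cases $D_t\le(\kappa_{B,t}+\kappa_{R,t})D_t$. Adding the two bounds of Lemma~\ref{lem:round} therefore gives, under its hypotheses,
\begin{equation}\label{eq:phiD}
\phi_i(z_t)\,D_t\le\frac8\eta\big(e^B_{i,t}+e^R_{i,t}\big)+(3\lambda+1)h .
\end{equation}

\xhdr{Step 3: Following the pacing sequence.}
For each block $b$, let $P_b=\sum_{t\in b,\,t<T}|a^*_{t+1}-a^*_t|$, so that $\E\sum_bP_b=P$. Let $t_b$ be the first round of the block, and define
\[
I_b=\big\lfloor\min_{t\in b}a^*_t/h\big\rfloor-2,\qquad J_b=\lfloor a^*_{t_b}/h\rfloor-2 .
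\]
Then $(I_b+2)h\le a_t^*$ throughout block $b$. Moreover,
\[
|I_b-J_b|\le P_b/h+1,\qquad |I_{b+1}-I_b|\le(P_b+P_{b+1})/h+1 .
\]

The index $I_b$ is not known until the block ends, so we cannot simply take expectations in \eqref{eq:log}. We compare it with $J_b$, which is known when the block starts. Fix $j$ and let
\[
Y_{b,i}=\sum_{t\in b}\big(e^j_{i,t}-\log(1+\xi^j_{i,t})\big).
\]
For $|\xi|\le\frac12$ we have $\frac1{1+\xi}\le1-\xi+2\xi^2$. So $\E_t[1/(1+\xi^j_{i,t})]\le\exp(-e^j_{i,t})$. Hence, for each fixed $i$, the variable $\exp(Y_{b,i})$ has mean at most $1$ conditional on the start of the block. We also have
\[
Y_{b,I_b}\le|I_b-J_b|+\log\sum_i\exp\big(Y_{b,i}-|i-J_b|\big).
\]
By Jensen's inequality, $\E\,Y_{b,I_b}\le\E|I_b-J_b|+\log3$. Summing over the blocks and adding \eqref{eq:log} gives
\begin{equation}\label{eq:sume}
\E\sum_te^j_{I_{b(t)},t}\le\Lambda+5K+3P/h .
\end{equation}

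\xhdr{Step 4: Combining the bounds.}
Let $t$ be an active round in block $b$. If $\phi_{I_b}(z_t)<1$, then $z_t>I_bh\ge a_t^*-P_b-3h$. By monotonicity of $V_t$ and Assumption~\ref{ass},
\[
\big(1-\phi_{I_b}(z_t)\big)D_t\le\lambda\,(P_b+3h).
\]
Add this to \eqref{eq:phiD} with $i=I_b$, sum over the active rounds, and apply \eqref{eq:sume}:
\[
\E\sum_tD_t\le\frac{16}\eta\Big(\Lambda+5K+\frac{3P}h\Big)+(6\lambda+1)hT+\frac{2\lambda P}{\eta h}.
\]
Together with $K\le\eta hT+1$ and \eqref{eq:reduce}, this proves the first claim of Proposition~\ref{prop:master}.

If the auction is truthful and $\eta=\eta_0$, then \eqref{eq:phiD} holds for every index. Take $I_b=J_b=\lceil1/h\rceil$ for all $b$. Then $\phi_{I_b}=1$, and the same argument gives the bound with no term in $P$. This proves the second claim.

We now derive Theorem~\ref{thm:regret}. For $u\in[0,1]$, let $\langle u\rangle$ be the largest element of $H$ that is at most $\max\{\eta_0,u\}$. Then $\max\{\eta_0,u/2\}\le\langle u\rangle\le\eta_0+u$.
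\begin{itemize}
\item For (a), and for known $\bar P$, take $\eta=h=\eta_0$.
\item For (b), take $\eta=h=\langle(P/T)^{1/3}\rangle$.
\item For (c), take $h=\langle(P/T)^{1/4}\rangle$ and $\eta=\langle h^2\rangle$. Then $\eta=\eta_0$ or $\eta\le h^2$, and $P/(\eta h)\le2P/h^3$.
\end{itemize}
In each case the type is suitable and $\log T/\eta\le\sqrt{T\log T}$, so Proposition~\ref{prop:master} gives the stated bound. \qed

\section{Proofs of the Lower Bounds}

\subsection{Proof of Proposition~\ref{prop:welfareLB} (Liquid welfare)}

(a) Let $\gamma_k=1$ and $B_k=\frac14$ for all $k$. In each round at most one agent has a nonzero value: for each $k$, agent $k$ has value $1$ with probability $1/(4T)$. Let $\mathbf y$ give the item to that agent. Then $\OW(\mathbf y)=n/4$. Agent $k$ ever has a nonzero value with probability at most $\frac14$, and $W_k\le\frac14$. So $\E[W]\le n/16=\frac12\OW(\mathbf y)-n/16$.

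(b) We adapt the equilibrium example of \cite{LPSZ}. We may assume $\epsilon<\frac12$. Let $\gamma_1=\gamma_2=1$. Agent~1 has value $1$ and $\rho_1=\epsilon$. Agent~2 has a value uniform on $[\epsilon(1-\epsilon),\epsilon)$ and $\rho_2=1$.

The constant factor $\epsilon$ is feasible for agent~1 and wins every round, whatever agent~2 does. Assumption~\ref{ass} holds for agent~1 with $\lambda=0$. Regret $o(T)$ then leaves agent~2 with $o(T)$ items in expectation, so $\E[W]\le\epsilon T+o(T)$. The rule $\mathbf y=(\epsilon,1-\epsilon)$ has $\OW(\mathbf y)\ge\epsilon T\,(1+(1-\epsilon)^2)$. Finally, $1/(1+(1-\epsilon)^2)\le\frac12+\epsilon$. \qed

\subsection{Proof of Theorem~\ref{thm:regretLB} (Regret)}

In both constructions $v_t=1$, and $d_t$ denotes the highest competing bid. The value $d_t=2$ stands for a round that cannot be won.

\xhdr{Part (a).}
Let $J=\lfloor\log_8(T/(16\lambda))\rfloor\ge1$ and $\ell=\lfloor T/J\rfloor$. Then $\ell\ge T/(2J)\ge16\lambda\,4^J$. There are $J$ phases of $\ell$ rounds each, and $d_t=2$ in any leftover rounds. Let $\delta_j=2^{j-J}/(8\lambda)$. In phase $j$, independently across rounds,
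\[
d_t=\begin{cases}
0&\text{with probability }\lambda\delta_j^2,\\
\text{uniform on }[\frac12,\frac12+\delta_j]&\text{with probability }\lambda\delta_j,\\
2&\text{otherwise.}
\end{cases}
\]
Assumption~\ref{ass} holds. Let $\zeta_t=(\frac12-d_t)\,\one\{d_t\le1\}$ be the ROI slack from bidding $1$. It has mean zero, and $Z_t(1)\le\lambda\delta_j\le\rho$. So $a_t^*=1$ is a pacing sequence with $P=0$. The regret against it is $\sum_j\E R_j$, where $R_j$ is the sum of $(1-x_t)\,\one\{d_t\le1\}$ over phase $j$.

The algorithm's ROI slack must be nonnegative almost surely at the end of every phase, because with positive probability no later round can be won. At the end of phase $j$, this slack is at most $\sum_{i\le j}(Y_i+\delta_iR_i)$, where $Y_i$ is the sum of $\zeta_t$ over phase $i$. By Jensen's inequality,
\[
\sum_{i\le j}\delta_i\,\E R_i\ \ge\ \E\Big(\sum_{i\le j}Y_i\Big)^-\ \ge\ \E\,Y_j^-=\tfrac12\,\E|Y_j| .
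\]
Let $s^2=\E Y_j^2$. Then $s^2\ge\ell\lambda\delta_j^2/4\ge\frac14$. Since $|\zeta_t|\le\frac12$, we get $\E Y_j^4\le3s^4+s^2/4\le4s^4$. H\"older's inequality gives $\E|Y_j|\ge s^3/\sqrt{\E Y_j^4}\ge s/2$. Dividing the display by $\delta_j$ yields
\[
\sum_{i\le j}2^{i-j}\,\E R_i\ge\sqrt{\ell\lambda}/8 .
\]
Summing over $j$ gives $2\,\Reg\ge J\sqrt{\ell\lambda}/8\ge\sqrt{\lambda TJ/128}$. Since $J=\Omega(\log(T/\lambda))$, part (a) follows.

\xhdr{Part (b).}
For $\theta\in[\frac14,\frac13]$, let $d_t$ be uniform on $[0,\theta]$ with probability $\rho/\theta$, and $2$ otherwise. In a first-price auction,
\[
V_\theta(a)=\rho\min\{a,\theta\}/\theta^2\le\tfrac12,\qquad Z_\theta(a)=a\,V_\theta(a).
\]
So $V_\theta$ is $2$-Lipschitz, and $a^*=\theta$ is feasible with $Z_\theta(\theta)=\rho$. The function $V_\theta-Z_\theta$ has slope at least $\frac38$ on $[0,\theta]$ and at most $-\frac38$ on $[\theta,1]$. Hence
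\[
V_\theta(\theta)-V_\theta(a)\ge\tfrac38|a-\theta|+\rho-Z_\theta(a).
\]
If round $t$ uses the parameter $\theta_t$, the budget constraint gives $\Reg\ge\frac38\,\E\sum_t|a_t-\theta_t|$.

Let $\ell=\min\{T,\lceil(T/\bar P)^{2/3}\rceil\}$, with $\ell=T$ if $\bar P=0$, and let $\beta=1/(16\sqrt\ell)$. Divide the rounds into batches of length $\ell$. For each batch, draw $\theta$ independently and uniformly from $\{\frac14,\frac14+\beta\}$. The path-length is $0$ if $\ell=T$, and at most $T\beta/\ell\le\bar P/16$ otherwise.

The only feedback in a round is whether the bid won. At any factor $a$, the two winning probabilities $V=V_{1/4}(a)$ and $V'=V_{1/4+\beta}(a)$ satisfy $(1-8\beta)V\le V'\le V$. So their Kullback--Leibler divergence is at most $(V-V')^2/(V(1-V))\le64\beta^2$. Over a batch, the divergence is at most $64\beta^2\ell=\frac14$.

Condition on the history before a batch. By Pinsker's inequality, the two laws of $a_t$ are within total variation distance $\frac12$, for every round $t$ of the batch. Thus $\E|a_t-\theta_t|\ge\beta/4$. Some fixed sequence of parameters therefore has
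\[
\Reg\ge\frac{3T}{512\sqrt\ell}=\Omega\big(\sqrt T+\bar P^{1/3}T^{2/3}\big).
\]
This proves part (b). \qed

\section{Conclusions and Open Problems}

A single feasible algorithm with bandit feedback attains half of the optimal liquid welfare up to $n\bar v$, together with the minimax regret for first-price and second-price auctions and their mixtures. In these auctions, the aggregate guarantee therefore costs nothing in the order of the regret.

Three questions remain. For MBB auctions that are not mixtures, with an ROI constraint and unknown $P$, our bounds leave a gap between $P^{1/3}T^{2/3}$ and $P^{1/4}T^{3/4}$. The instance that forces $\sqrt{T\log T}$ has a constant benchmark but is not stationary, so in stationary environments the rate lies between $\sqrt T$ and $\sqrt{T\log T}$. Finally, we prove vanishing regret in self-play only for truthful auctions. For other formats it would suffice to show that $P=o(T)$ along the dynamics.

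\appendix
\section{Missing Proofs from Sections~\ref{sec:model} and~\ref{sec:alg}}\label{app}

\xhdr{Intermediate auctions satisfy \eqref{eq:mbb}.}
In these formats a single item goes to the highest bidders, and allocations and payments are monotone in one's own bid. The price per unit lies between the two highest bids. Let $d$ be the highest competing bid, and let $b\le b'$. If $x(b)=x(b')$, then \eqref{eq:mbb} follows from monotonicity of $p$. Otherwise $b\le d\le b'$. In that case $p(b)=d\,x(b)$ and $p(b')\ge d\,x(b')$, and \eqref{eq:mbb} follows from $d\ge b$.

\xhdr{Proof of Lemma~\ref{lem:inv}.}
(a) Suppose $z_t\ge\rho$. In an unforced round $p_t\le a_t\le z_t$, and in a forced round $g^B_t=\rho$. So $|g_t^B|\le z_t$, and budget returns are at most $\eta/8$ in absolute value. ROI stakes are at most $\frac18$ and $|g^R_t|\le1$, so ROI returns are at most $\frac18$ in absolute value. In particular, balances stay positive.

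Let $Q_j$ be the total balance of constraint $j$, with initial values $Q^0_B=\rho$ and $Q^0_R=1$. Step~7 preserves $Q_j$. We show by induction that, after each active round $t$,
\[
Q_j^0\le Q_j\le Q_j^0+\sum_{\tau\le t}g^j_\tau .
\]
If $z_t\le a_j$, then $g_t^j\ge0$, and by \eqref{eq:kappa} step~5 increases $Q_j$ by an amount in $[0,g^j_t]$. If $z_t>a_j$, then $\kappa_{j,t}L_j(z_t)=1$, so $Q_j$ changes by exactly $g^j_t$. In this case $L_j(z_t)\ge1$, because $\kappa_{j,t}\le1$. For the budget, this implies $Q_B\ge8z_t$ before the update and $Q_B\ge7z_t\ge\rho$ after it. For the ROI constraint, it implies $Q_R\ge8$ before and $Q_R\ge7$ after. This completes the induction. Since $g^j_\tau\le Q_j^0$, the remaining claims in (a) follow.

(b) The agent pays only in active rounds, when at least $1$ unit of budget remains, and each payment is at most $1$. So $\Pay\le B$. Part (a) for $j=R$ gives $\Pay\le\Val$.

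(c) If some round is inactive, then $\Pay>B-1$. Otherwise all rounds are active. We have $c_t\ge0$, and the agent plays $a_t<\sigma$ only when $C\ge\rho$. So the credit stays nonnegative, and at the end this is the stated inequality. \qed

\end{document}
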